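\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathsf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\|#1\|_{T}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Hypocoercivity at arbitrary coupling and beyond $4\pi$]{Hypocoercivity along the Polchinski flow:\\ arbitrary coupling and lattice sine--Gordon beyond $4\pi$}
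\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu proved entropy decay for underdamped Langevin dynamics when the smoothed interaction Hessian along the Polchinski flow has $L^2$ norm less than one in the scale variable. We show that a finite norm suffices, and that it also gives hypercontractivity. For the massive two-dimensional lattice sine--Gordon model, both properties follow for $\beta<4\pi$ and every coupling, uniformly in the lattice spacing. The volume enters only through the static logarithmic Sobolev constant. The threshold $4\pi$ is sharp for hypercontractivity: above it, every $L^p\to L^q$ norm of the semigroup with $p<q$ diverges in the continuum limit, for every nonzero coupling. Exponential convergence nevertheless continues past the threshold. By averaging the force along the wave flow, we prove a uniform $L^2$ decay rate for all $\beta<16\pi/3$ and every coupling.
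\end{abstract}

\maketitle

\section{Introduction}

The canonical stochastic quantization of a lattice field theory with energy $U$ is the underdamped Langevin dynamics
\begin{equation}\label{eq:sde}
\mathrm dq_t=p_t\dd t,\qquad \mathrm dp_t=-\nabla U(q_t)\dd t-\gamma p_t\dd t+\sqrt{2\gamma}\dd W_t .
\end{equation}
We ask for relaxation rates that survive the continuum limit. For the sine--Gordon model the overdamped version of this question has been answered. A logarithmic Sobolev inequality uniform in the lattice spacing was proved by Bauerschmidt and Bodineau \cite{BB} for $\beta<6\pi$, and by Radu \cite{Ra} for $\beta<8\pi$.

The known results for \eqref{eq:sde} stop at $4\pi$. Li and Lu \cite{LL} extended the Polchinski flow to phase space. They obtained entropy decay under the condition $\int_0^\infty b(s)^2\dd s<1$, where $b(s)$ bounds the smoothed Hessian of the renormalized potential at scale $s$. For sine--Gordon this covers $\beta<4\pi$ and small coupling, and they leave $\beta\ge4\pi$ open. Barashkov, Di Ges\`u, and Laarne \cite{BDL} proved $L^2$ decay for $\beta<4\pi$ and every coupling. Both arguments control the interaction by estimates at a single time. At $4\pi$ the spatial average of the force ceases to have bounded variance.

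Our first result, Theorem~\ref{thm:criterion}, removes the smallness condition. It assumes a logarithmic Sobolev inequality for the position law and a bound on $\int b^2$ near scale zero. It gives entropy decay and hypercontractivity. In particular, $\int_0^\infty b^2<\infty$ is enough.

Our second result, Theorem~\ref{thm:SG}, locates the threshold for hypercontractivity of lattice sine--Gordon. For $\beta<4\pi$ and every coupling, entropy decay and hypercontractivity hold uniformly in the lattice spacing. For $\beta>4\pi$ and every nonzero coupling, the semigroup is not uniformly bounded from $L^p$ to any $L^q$ with $q>p$, at any time. Between $4\pi$ and $8\pi$ the kinetic dynamics thus loses a property that the overdamped dynamics keeps.

Our third result, Theorem~\ref{thm:L2}, crosses the threshold. It gives exponential $L^2$ convergence for $\beta<16\pi/3$ and every coupling, uniformly in the lattice spacing. The only static input is a Poincar\'e inequality. The proof uses the oscillation of the force in time. A related gain of half a derivative for the imaginary Gaussian chaos was used by Zine \cite{Zi} to construct the continuum dynamics slightly beyond $\beta=2\pi$.

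Three questions are not settled here. The first is uniform entropy decay from \emph{every} initial law of finite entropy when $\beta\ge4\pi$. In the range $4\pi\le\beta<16\pi/3$ we obtain it from laws with square-integrable density, with a prefactor depending on the $L^2$ norm. The second is the endpoint $\beta=4\pi$ of Theorem~\ref{thm:SG}, where our rate loses the square of a logarithm. The third is the optimal range in Theorem~\ref{thm:L2}. Power counting suggests $\beta<6\pi$, the threshold identified in \cite{Zi}, but we do not prove this.

\section{Preliminaries}

Fields take values in a finite-dimensional Euclidean space $\mathcal X$. We write $|\cdot|$ for its norm and for Hilbert--Schmidt norms of tensors. The symbols $\|\cdot\|$ and $\ip\cdot\cdot$, applied to functions on phase space, refer to $L^2$ of the relevant invariant measure. Kinetic times are $t,\sigma$, and scales are $r,s,u,v$.

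\subsection{Underdamped Langevin dynamics}
Let $U(q)=\frac12q\cdot Aq+V_0(q)$ with $A\succeq\mathrm{Id}$ and $V_0\in C_b^\infty$. The invariant law of \eqref{eq:sde} is $\mu=\nu\otimes\mathsf N(0,\mathrm{Id})$, where $\nu\propto e^{-U}$. With adjoints taken in $L^2(\mu)$, the generator is
\[
\mathcal L=\cA-\gamma\nabla_p^*\nabla_p,\qquad \cA=p\cdot\nabla_q-\nabla U\cdot\nabla_p=\nabla_p^*\nabla_q-\nabla_q^*\nabla_p .
\]
We put $\cP_t=e^{t\mathcal L}$, so that $\cP_t^*$ evolves densities relative to $\mu$. For such a density, $\Ent(g)=\int g\log g\dd\mu$. We denote by $\rho_{\rm LS}$ and $\rho_{\rm P}$ the best constants in
\[
\Ent_\nu(g)\le\frac1{2\rho_{\rm LS}}\int\frac{|\nabla g|^2}{g}\dd\nu,\qquad \Var_\nu(f)\le\frac1{\rho_{\rm P}}\int|\nabla f|^2\dd\nu .
\]
Recall that $\rho_{\rm LS}\le\rho_{\rm P}$.

A function is \emph{regular} if it lies in $C_b^\infty$ and has a positive lower bound. The semigroups $\cP_t$ and $\cP_t^*$ preserve $C_b^\infty$ and regularity. We compute with such data. In fixed dimension all integrands below then have polynomial growth, which justifies the differentiations and integrations by parts as in \cite[Appendix~A]{LL}.

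\subsection{The Polchinski flow in phase space}\label{sec:flow}
We recall the construction of \cite[Sections~4--5]{LL}, which builds on \cite{BB}. Set
\[
Q_s=e^{-sA/2},\qquad C_s=\int_0^sQ_r^2\dd r,\qquad e^{-V_s(q)}=\E_{\zeta\sim\mathsf N(0,C_s)}e^{-V_0(q+\zeta)} .
\]
Then $\partial_sV_s=\frac12Q_s^2:\nabla^2V_s-\frac12|Q_s\nabla V_s|^2$. The smoothed interaction Hessian and its bound are
\[
H_s(y)=Q_s\nabla^2V_s(Q_sy)Q_s,\qquad b(s)=\sup_y\|H_s(y)\|_\op .
\]

Let $Y_s=(y_s,w_s)$ be the Markov process in the scale variable with $Y_0\sim\mu$ and
\[
y_s=Q_{s-u}y_u+\mathsf N(0,C_{s-u}),\qquad w_s=Q_{s-u}w_u+\mathsf N(0,\mathrm{Id}-Q_{s-u}^2),\qquad u\le s,
\]
with independent noises. Its law is $\mu_s=\nu_s\otimes\mathsf N(0,\mathrm{Id})$, where $\nu_s\propto e^{-\frac12y\cdot Ay-V_s(Q_sy)}$. Tensorization shows that $\nu_s$ satisfies the logarithmic Sobolev and Poincar\'e inequalities with inverse constants
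\begin{equation}\label{eq:static}
\rho_{\rm LS}^{-1}+s\qquad\text{and}\qquad\rho_{\rm P}^{-1}+s .
\end{equation}

Define $\PP_{u,s}F(Y_s)=\E[F(Y_u)\mid Y_s]$ and $f_s=\PP_{0,s}f$. The adjoint $\PP_{u,s}^*F(Y_u)=\E[F(Y_s)\mid Y_u]$ is a Gaussian average. Put $DF=(\nabla_yF,A^{1/2}\nabla_wF)$ and
\[
\LL_s=\tfrac12\Delta_y+\tfrac12A:\nabla_w^2-\bigl(\tfrac12Ay+Q_s\nabla V_s(Q_sy)\bigr)\cdot\nabla_y-\tfrac12Aw\cdot\nabla_w .
\]
By \cite[Lemma~4.1]{LL},
\begin{equation}\label{eq:scale}
\partial_s\PP_{u,s}F=\LL_s\PP_{u,s}F,\qquad\frac{\mathrm d}{\mathrm ds}\int\psi_s\dd\mu_s=\int(\partial_s-\LL_s)\psi_s\dd\mu_s .
\end{equation}
Differentiating the first identity in $w$ and in $y$ gives
\begin{equation}\label{eq:grad}
(\partial_s-\LL_s+\tfrac12A)\nabla_wf_s=0,\qquad(\partial_s-\LL_s+\tfrac12A)\nabla_yf_s=-H_s\nabla_yf_s .
\end{equation}
Hence the \emph{force defect} $R_s=Q_s\PP_{0,s}\nabla_qf-\nabla_yf_s$ satisfies
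\begin{equation}\label{eq:R}
R_s=\int_0^sQ_{s-u}\PP_{u,s}[H_u\nabla_yf_u]\dd u .
\end{equation}

Let $\cA_s=\nabla_w^*\nabla_y-\nabla_y^*\nabla_w$ be the Hamiltonian transport that preserves $\mu_s$. It obeys
\begin{equation}\label{eq:comm}
[\nabla_y,\cA_s]=-(A+H_s)\nabla_w,\qquad[\nabla_w,\cA_s]=\nabla_y .
\end{equation}
The proof of \cite[Lemma~4.3]{LL} shows that $\PP_{0,s}\cA f=\cA_sf_s+\nabla_w^*R_s$ and $\PP_{0,s}\nabla_p^*=\nabla_w^*Q_s\PP_{0,s}$. Therefore, if $(\partial_t+\cA)f=-\nabla_p^*M$ for a vector field $M$, then $M_s=Q_s\PP_{0,s}M+R_s$ satisfies
\begin{equation}\label{eq:coarse}
(\partial_t+\cA_s)f_s=-\nabla_w^*M_s,\qquad(\partial_s-\LL_s+\tfrac12A)M_s=H_s\nabla_yf_s,\qquad M_0=M .
\end{equation}

We use three consequences of \eqref{eq:scale} and the chain rule for $\LL_s$. Let $g$ be a regular density and write $\|\psi\|_{g_s}^2=\int g_s|\psi|^2\dd\mu_s$. First,
\begin{equation}\label{eq:entdec}
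\Ent(g)=\Ent_{\mu_s}(g_s)+\frac12\int_0^s\|D\log g_r\|_{g_r}^2\dd r,\qquad\|f\|^2=\|f_s\|^2+\int_0^s\|Df_r\|^2\dd r .
\end{equation}
Second, if $(\partial_s-\LL_s+\frac12A)Z_s=\Sigma_s$ and $\mathsf z_s=Z_s/g_s$, then
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm ds}\|\mathsf z_s\|_{g_s}^2=-\|D\mathsf z_s\|_{g_s}^2-\|A^{1/2}\mathsf z_s\|_{g_s}^2+2\int\mathsf z_s\cdot\Sigma_s\dd\mu_s .
\end{equation}
The choice $g=1$ gives the unweighted identity. Third, $\E[\nabla V_u(Q_uy_u)\mid Y_v]=\nabla V_v(Q_vy_v)$ for $u\le v$, and so, for $k\in\mathcal X$,
\begin{equation}\label{eq:var}
\Var\bigl(k\cdot\nabla V_u(Q_uy_u)\mid Y_v\bigr)\le\int_u^v\sup_q|Q_r\nabla^2V_r(q)k|^2\dd r .
\end{equation}

\subsection{The lattice sine--Gordon model}
Let $0<\eps\le1\le L$ with $L/\eps\in\mathbb N$, and let $\Omega=\eps\mathbb Z^2/L\mathbb Z^2$. We write $\int_\Omega=\eps^2\sum_{x\in\Omega}$ and take $\mathcal X=L^2(\Omega)$. Gradients, kernels, and the norms $|\cdot|_a$ of $L^a(\Omega)$ refer to this measure. The model is
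\begin{equation}\label{eq:model}
A=1-\Delta_\eps,\qquad V_0(q)=2z\eps^{-\alpha}\int_\Omega\cos\bigl(\sqrt\beta\,q(x)\bigr)\dd x,\qquad\alpha=\frac\beta{4\pi},\qquad z\in\mathbb R .
\end{equation}
Other masses reduce to this one by scaling \cite[\S6.1]{LL}. For $\beta<6\pi$, \cite[Theorem~1.6]{BB} gives
\begin{equation}\label{eq:BB}
\rho_{\rm LS}\ge c(\beta,z,L)>0\ \text{ for all }z,\qquad\rho_{\rm LS}\ge\tfrac12\ \text{ for }|z|\le z_0(\beta),
\end{equation}
in both cases independently of $\eps$. The second bound is also independent of $L$.

\section{Main results}

\subsection{Entropy decay without a smallness condition}

\begin{theorem}\label{thm:criterion}
Let $S\in(0,1]$ satisfy $S\int_0^Sb(s)^2\dd s\le\frac14$, and set
\[
T_*=\frac{44}S\Bigl(1+\frac1{2\rho_{\rm LS}S}\Bigr)\Bigl(\gamma+\frac1\gamma\Bigr).
\]
Then every density $g$ of finite entropy satisfies
\begin{equation}\label{eq:entdecay}
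\Ent(\cP_t^*g)\le2^{-\lfloor t/T_*\rfloor}\Ent(g),\qquad t\ge0 .
\end{equation}
Moreover, for $1<\mathsf p\le\mathsf q<\infty$,
\begin{equation}\label{eq:hyper}
\|\cP_t\|_{L^{\mathsf p}\to L^{\mathsf q}}\le1\qquad\text{whenever}\qquad\mathsf q-1\le2^{\lfloor t/T_*\rfloor}(\mathsf p-1).
\end{equation}
\end{theorem}

The following consequence is \cite[Theorem~3.1]{LL}, up to the values of the constants, with the hypothesis $\eta<1$ replaced by $\eta<\infty$.

\begin{corollary}\label{cor:eta}
If $\int_0^\infty b^2\le\eta^2<\infty$, then \eqref{eq:entdecay} and \eqref{eq:hyper} hold with a time $T_*$ that depends only on $\gamma$ and $\eta$.
\end{corollary}

\begin{proof}
Take $S=1/(1+4\eta^2)$. The criterion \cite[Theorem~1.2]{BB} gives $\rho_{\rm LS}^{-1}\le\int_0^\infty\exp(-s+2\int_0^sb)\dd s$. Since $2\int_0^sb\le s/2+2\eta^2$, this is at most $2e^{2\eta^2}$.
\end{proof}

\subsection{Lattice sine--Gordon below and above $4\pi$}
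For the model \eqref{eq:model}, constants $C$ may depend on $\beta$, $z$, and $\gamma$. They never depend on $\eps$ or $L$.

\begin{theorem}[The threshold for hypercontractivity]\label{thm:SG}
Let $\gamma>0$.
\begin{enumerate}
\item[(i)] If $0<\beta<4\pi$ and $z\in\mathbb R$, then \eqref{eq:entdecay} and \eqref{eq:hyper} hold with $T_*=C(1+\rho_{\rm LS}^{-1})$.
\item[(ii)] If $\beta>4\pi$ and $z\ne0$, then for all $t>0$, $L\ge1$, and $1<\mathsf p<\mathsf q<\infty$,
\[
\liminf_{\eps\downarrow0}\ \frac{\eps^{2\alpha}}{L^2}\log\|\cP_t\|_{L^{\mathsf p}\to L^{\mathsf q}}\ge\frac{\beta z^2}2\Bigl(\frac1{\mathsf p}-\frac1{\mathsf q}\Bigr)>0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Exponential convergence beyond $4\pi$]\label{thm:L2}
Let $0<\beta<16\pi/3$, $z\in\mathbb R$, and $\gamma>0$. There is a time $T_2=C(1+\rho_{\rm P}^{-1})$ such that every $f\in L^2(\mu)$ with $\int f\dd\mu=0$ satisfies
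\[
\|\cP_t^*f\|\le2^{-\lfloor t/T_2\rfloor}\|f\|,\qquad t\ge0 .
\]
The same holds for $\cP_t$.
\end{theorem}

By \eqref{eq:BB}, the times $T_*$ and $T_2$ are bounded uniformly in $\eps$ for every coupling. For $|z|\le z_0(\beta)$ they are also bounded uniformly in $L$. Jensen's inequality converts Theorem~\ref{thm:L2} into the entropy bound
\[
\Ent(\cP_t^*g)\le\log\bigl(1+4^{-\lfloor t/T_2\rfloor}\|g-1\|^2\bigr),\qquad\beta<16\pi/3 .
\]

\begin{remark}
Some dependence on $\rho_{\rm P}$ is necessary. If $f$ is centered and depends only on $q$, then $\|\cP_tf-f\|\le t\|\mathcal Lf\|=t\|\nabla f\|$. The conclusion of Theorem~\ref{thm:L2} therefore forces $\rho_{\rm P}\ge(2T_2)^{-2}$. So for $\beta<16\pi/3$, the kinetic rate is uniform in the volume exactly when the Poincar\'e constant is.
\end{remark}

\begin{remark}
Proposition~\ref{prop:V} gives $b(s)\le C(\sqrt s\vee\eps)^{-\alpha}$ for small $s$. Given $a<2$, take $\alpha$ slightly above $1$. Then $b$ is bounded in $L^a$ near zero and $\rho_{\rm LS}$ is bounded below, uniformly in $\eps$. By Theorem~\ref{thm:SG}(ii), the exponent $2$ in the hypothesis for \eqref{eq:hyper} cannot be lowered. At $\beta=4\pi$, the choice $S=c/\log(e/\eps)$ gives $T_*\le C(1+\rho_{\rm LS}^{-1})\log^2(e/\eps)$.
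\end{remark}

\subsection{Strategy of the proof}
The corrector of \cite{LL} integrates a position--momentum cross term over all scales. We stop the integral at $S$. The force defect then costs only the fraction $(S\int_0^Sb^2)^{1/2}$ of the position dissipation, and the static inequality takes care of the larger scales. The estimate tolerates an arbitrary control in the momentum equation. It therefore yields hypercontractivity through the forward--backward interpolation that Li and Lu used for convex potentials in \cite{LL2}.

The same stability under control is impossible for $\beta>4\pi$. A cold field can be pinned by the cosine at height $\eps^{-\alpha}$. This state has entropy of order $\eps^{-2\alpha}$, while keeping it cold costs only about $\eps^{-1-\alpha}$ per unit time.

For Theorem~\ref{thm:L2} we estimate $R_s$ in $L^2$ over kinetic time, in the spirit of Kato smoothing \cite{Ka}. At length $\ell=\sqrt u$, the contribution to \eqref{eq:R} has size $\ell^{1-\alpha}$, which is not summable for $\alpha\ge1$. Along the free wave flow, the Gaussian momentum randomizes the phase of the cosine. Averaging over a time $\tau$ then gains a factor $(\ell/\tau)^{1/2}$. The free flow is a valid approximation up to $\tau=\ell^{\alpha-1}$. What remains is $\ell^{2-3\alpha/2}$, which is summable for $\alpha<4/3$. The averaging error contains the force defect again, but only under a square root, and this closes the estimate.

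\section{The truncated corrector and entropy decay}

\subsection{A controlled entropy inequality}
Let $S$ be as in Theorem~\ref{thm:criterion}. Put $\Lambda=1+1/(2\rho_{\rm LS}S)$ and
\[
\mathcal J(g)=\int_0^S\mathcal J_s\dd s,\qquad\mathcal J_s=\int g_s\,\nabla_y\log g_s\cdot\nabla_w\log g_s\dd\mu_s .
\]
By \eqref{eq:entdec} and $A\succeq\mathrm{Id}$, we have $|\mathcal J(g)|\le\Ent(g)$.

\begin{proposition}\label{prop:controlled}
Let $g=g(t)$ be a smooth path of regular densities such that $(\partial_t+\cA)g=-\nabla_p^*(gm)$, with $m$ bounded in $C_b^\infty$. Put $I=\int g|\nabla_p\log g|^2\dd\mu$ and $K=\int g|m|^2\dd\mu$. Then
\[
\Ent(g)+4\Lambda\frac{\mathrm d}{\mathrm dt}\mathcal J(g)\le\frac{11\Lambda}S(I+K).
\]
\end{proposition}

\begin{proof}
Let $h=\log g_s$, and let $m_s=M_s/g_s$ with $M=gm$ in \eqref{eq:coarse}. In this proof, norms and pairings carry the weight $g_s$. Put $J=\int_0^S\|\nabla_yh\|^2\dd s$ and $\eta^2=\int_0^Sb^2$, so that $\sqrt S\,\eta\le\frac12$.

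Apply \eqref{eq:energy} to $Z_s=\nabla_wg_s$. For $s\le S$ this gives
\begin{equation}\label{eq:mom}
\|\nabla_wh\|^2\le I,\qquad\int_0^S\bigl(\|D\nabla_wh\|^2+\|A^{1/2}\nabla_wh\|^2\bigr)\dd s\le I .
\end{equation}
Apply it next to $Z_s=M_s$:
\[
\frac{\mathrm d}{\mathrm ds}\|m_s\|^2\le-\|Dm_s\|^2+2b(s)\|\nabla_yh\|\,\|m_s\| .
\]
Hence $\|m_s\|\le\sqrt K+\int_0^sb\|\nabla_yh\|$. Inserting this bound and integrating, we obtain
\begin{equation}\label{eq:cur}
\|m_s\|\le B,\qquad\int_0^S\|Dm_s\|^2\dd s\le B^2,\qquad B=\sqrt K+\eta\sqrt J .
\end{equation}

The proof of \cite[Lemma~5.3]{LL} computes the derivative of the cross term along $\partial_tg_s=-\cA_sg_s-\nabla_w^*(g_sm_s)$ for an arbitrary field $m_s$. It uses \eqref{eq:comm} and one integration by parts in $w$, and gives
\[
\partial_t\mathcal J_s=-\|\nabla_yh\|^2+\ip{\nabla_wh}{(A+H_s)\nabla_wh}-\ip{m_s}{\nabla_yh}-\ip{\nabla_ym_s}{\nabla_w^2h}-\ip{\nabla_wm_s}{\nabla_y\nabla_wh}.
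\]
The last two terms together are at most $\|Dm_s\|\,\|D\nabla_wh\|$. Integrate over $[0,S]$, and use \eqref{eq:mom}, \eqref{eq:cur}, and $\int_0^Sb\le\frac12$:
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\mathcal J&\le-J+\tfrac32I+B\sqrt{SJ}+B\sqrt I\\
&\le-\tfrac12J+\tfrac32I+\sqrt{KJ}+\sqrt{KI}+\eta\sqrt{JI}\le-\tfrac14J+\tfrac52\Bigl(K+\frac IS\Bigr).
\end{align*}
The last step uses $\sqrt{KJ}\le J/8+2K$, $\sqrt{KI}\le(K+I)/2$, and $\eta\sqrt{JI}\le J/8+I/(2S)$.

Finally, \eqref{eq:entdec}, \eqref{eq:static}, and \eqref{eq:mom} give, for each $s\le S$,
\[
\Ent(g)\le\tfrac12(J+I)+\tfrac12(\rho_{\rm LS}^{-1}+S)\|\nabla_yh\|^2+\tfrac12I .
\]
Averaging over $s$ yields $\Ent(g)\le\Lambda J+I$. Combine this with the bound on $\frac{\mathrm d}{\mathrm dt}\mathcal J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
We follow the interpolation of \cite{LL2}. Let $T=T_*$ and let $F,G$ be regular. Put
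\[
F_t=\cP_t^*F,\qquad G_t=\cP_{T-t}G,\qquad Z=\int F_tG_t\dd\mu,\qquad g(t)=F_tG_t/Z .
\]
The number $Z$ does not depend on $t$. With $\mathsf u=\nabla_p\log F_t$ and $\mathsf v=\nabla_p\log G_t$, the path $g$ satisfies the equation of Proposition~\ref{prop:controlled} with $m=\gamma(\mathsf u-\mathsf v)$. Also $\nabla_p\log g=\mathsf u+\mathsf v$. The chain rule for $\mathcal L$ and $\mathcal L^*$ gives
\begin{equation}\label{eq:fb}
\frac{\mathrm d}{\mathrm dt}\int g\log F_t\dd\mu=-\gamma\int g|\mathsf u|^2\dd\mu,\qquad\frac{\mathrm d}{\mathrm dt}\int g\log G_t\dd\mu=\gamma\int g|\mathsf v|^2\dd\mu .
\end{equation}

Set $E=\Ent(g(0))+\Ent(g(T))$ and $\mathcal D=\gamma\int_0^T\!\int g(|\mathsf u|^2+|\mathsf v|^2)\dd\mu\dd t$. By \eqref{eq:fb}, $\Ent(g(t))\ge\frac12(E-\mathcal D)$ for all $t\in[0,T]$. Moreover, $\int_0^T(I+K)\dd t\le2(\gamma+\gamma^{-1})\mathcal D$. Integrating Proposition~\ref{prop:controlled} gives
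\[
\tfrac T2(E-\mathcal D)\le4\Lambda E+\tfrac T2\mathcal D .
\]
Since $T\ge88\Lambda$, it follows that $\mathcal D\ge E/3$.

Take $G=1$ and $F$ a density. Then $\mathcal D=\Ent(F)-\Ent(\cP_T^*F)$, and so $\Ent(\cP_T^*F)\le\frac12\Ent(F)$. A density of finite entropy is a limit of regular densities in $L^1$ and in entropy. By lower semicontinuity the bound extends to it. Iteration and monotonicity of the entropy prove \eqref{eq:entdecay}.

For general $F$ and $G$, \eqref{eq:fb} and the variational formula for entropy give
\[
\log Z=\int g(0)\log F\dd\mu+\int g(T)\log G\dd\mu-\tfrac12(E+\mathcal D)\le\log\|F\|_{L^{3/2}}+\log\|G\|_{L^{3/2}},
\]
because $\frac12(E+\mathcal D)\ge\frac23E$. Thus $\|\cP_T\|_{L^{3/2}\to L^3}\le1$. Interpolating with the contractions on $L^1$ and $L^\infty$ gives \eqref{eq:hyper} at $t=T$. Iteration gives the general case.\qed

\section{Application to the lattice sine--Gordon model}

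\subsection{The renormalized potential at small scales}
Put $\ell_s=\sqrt s\vee\eps$. We use the following standard bounds for the lattice heat kernel; compare \cite[Appendix~A]{BB}. For $0\le s\le1$, $x\ne0$, $0\le\theta\le2$, and $1\le a\le\infty$,
\begin{equation}\label{eq:heat}
\begin{gathered}
C_s(0)=\tfrac1{2\pi}\log(\ell_s/\eps)+O(1),\qquad0\le C_s(x)\le\tfrac1{2\pi}\log_+(\sqrt s/|x|)+O(1),\\
\int_\Omega C_s(x)|x|^\theta\dd x\le Cs^{1+\theta/2},\qquad|Q_sk(\cdot+x)-Q_sk|_a\le C\min\{1,|x|/\ell_s\}\,|k|_a .
\end{gathered}
\end{equation}
The part of $V_s$ linear in $z$ is
\[
V_s^{(1)}(q)=2z_s\int_\Omega\cos(\sqrt\beta\,q(x))\dd x,\qquad z_s=z\eps^{-\alpha}e^{-\beta C_s(0)/2},\qquad|z_s|\le C\ell_s^{-\alpha}.
\]
Bounds of the following kind go back to \cite{BK,BB}. We include a proof because we need them with one-sided smoothing. As in \cite{GM}, we truncate the expansion in $z$ and estimate the remainder from its equation.

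\begin{proposition}\label{prop:V}
Let $0<\alpha<4/3$. There is $S_1=S_1(\beta,z)\in(0,1]$ such that $\int_0^{S_1}b\le1$ and, for $0<u\le s\le S_1$ and all $q$,
\begin{gather}
\|Q_s\nabla^2V_s(q)\|_\op\le C\ell_s^{-\alpha},\qquad|Q_u\nabla V_s(q)|_\infty\le C(\ell_s^{-\alpha}+\ell_u^{-2/3}),\label{eq:V1}\\
\|Q_s\nabla^2(V_s-V_s^{(1)})(q)\|_\op\le Cs^{-1/3}.\label{eq:V2}
\end{gather}
\end{proposition}

\begin{proof}
The part of $V_s$ quadratic in $z$ is
\[
V_s^{(2)}=-z_s^2\sum_\pm\iint_{\Omega^2}\bigl(e^{\pm\beta C_s(x-x')}-1\bigr)\cos\bigl(\sqrt\beta\,(q(x)\mp q(x'))\bigr)\dd x\dd x' .
\]
Let $j\le3$, and let $|k_i|_{a_i}\le1$ with $\sum_{i\le j}1/a_i=1$. We claim that
\begin{equation}\label{eq:multi}
|\nabla^jV_s^{(1)}[k_1,\dots,k_j]|\le C\ell_s^{-\alpha},\qquad|\nabla^jV_s^{(2)}[Q_uk_1,k_2,\dots,k_j]|\le C\ell_s^{2-2\alpha}(\ell_s/\ell_u)^{2/3}.
\end{equation}
The first bound is H\"older's inequality. In $V_s^{(2)}$, the term with the lower signs is controlled by $\int|e^{-\beta C_s}-1|\le Cs$. The term with the upper signs contains the factor $Q_uk_1(x)-Q_uk_1(x')$, which contributes $C(|x-x'|/\ell_u)^{2/3}$. By \eqref{eq:heat},
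\[
\int_\Omega(e^{\beta C_s(x)}-1)|x|^{2/3}\dd x\le C\int_{0<|x|\le\sqrt s}\Bigl(\frac{\sqrt s}{|x|}\Bigr)^{2\alpha}|x|^{2/3}\dd x+C\int_\Omega C_s(x)|x|^{2/3}\dd x\le Cs^{4/3},
\]
because $2\alpha-\frac23<2$. This proves \eqref{eq:multi}.

Write $V_s=P+W$ with $P=V_s^{(1)}+V_s^{(2)}$, and abbreviate $Q=Q_s$. The Polchinski equation gives $W|_{s=0}=0$ and
\[
\partial_sW=\tfrac12Q^2:\nabla^2W-Q\nabla P\cdot Q\nabla W-\tfrac12|Q\nabla W|^2-\Sigma,\qquad\Sigma=Q\nabla V^{(2)}\cdot Q\nabla\bigl(V^{(1)}+\tfrac12V^{(2)}\bigr).
\]
Each factor of $\Sigma$ carries one $Q$. So \eqref{eq:multi} with $u=s$ gives $|\nabla\Sigma|_\infty+\|\nabla^2\Sigma\|_\op\le C\ell_s^{2-3\alpha}$. Let $\mathsf G_s=\frac12Q^2:\nabla^2-Q^2\nabla V_s\cdot\nabla$. Then
\begin{align*}
(\partial_s-\mathsf G_s)\nabla W&=-\nabla^2P\,Q^2\nabla W-\nabla\Sigma,\\
(\partial_s-\mathsf G_s)\nabla^2W&=-\nabla^3P[Q^2\nabla W]-\nabla^2P\,Q^2\nabla^2W-\nabla^2W\,Q^2\nabla^2(P+W)-\nabla^2\Sigma .
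\end{align*}
The operator $\mathsf G_s$ generates a Markov evolution, which contracts the supremum over $q$ of any norm. Hence $X(s)=\sup_q|\nabla W|_\infty+\sup_q\|\nabla^2W\|_\op$ obeys
\[
X(s)\le C\int_0^s\bigl(\ell_r^{-\alpha}X(r)+X(r)^2+\ell_r^{2-3\alpha}\bigr)\dd r .
\]
Since $\alpha<4/3$, the integrals of $\ell_r^{-\alpha}$ and $\ell_r^{2-3\alpha}$ over $[0,s]$ tend to zero with $s$, uniformly in $\eps$. By continuity, $X\le1$ on an interval $[0,S_1]$ independent of $\eps$ and $L$. Together with \eqref{eq:multi}, this gives \eqref{eq:V1} and \eqref{eq:V2}. Decreasing $S_1$ ensures $\int_0^{S_1}b\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SG}(i)]
For $\alpha<1$ and $S\le S_1$, \eqref{eq:V1} gives $S\int_0^Sb^2\le CS^{2-\alpha}$. Apply Theorem~\ref{thm:criterion} with $S$ small, depending only on $\beta$ and $z$.
\end{proof}

\subsection{Failure of hypercontractivity}

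\begin{proof}[Proof of Theorem~\ref{thm:SG}(ii)]
A constant field $\bar q$ is a critical point of $U$ exactly when $\bar q=2z\sqrt\beta\,\eps^{-\alpha}\sin(\sqrt\beta\,\bar q)$. For small $\eps$, the intermediate value theorem provides a solution in $[c_\eps,c_\eps+2\pi/\sqrt\beta]$, where $c_\eps=\sqrt\beta\,|z|\eps^{-\alpha}$.

Let $\vartheta=\eps^{\alpha-1}$. Let $\mathbb P$ be the law on $[0,t]$ of the stationary solution of
\[
\mathrm dq=p\dd\sigma,\qquad\mathrm dp=-A(q-\bar q)\dd\sigma-\frac\gamma\vartheta\,p\dd\sigma+\sqrt{2\gamma}\dd W .
\]
Its one-time marginal is $g\mu=\mathsf N(\bar q,\vartheta A^{-1})\otimes\mathsf N(0,\vartheta\,\mathrm{Id})$. Comparing $\nu$ with $\mathsf N(0,A^{-1})$ gives
\[
\Ent(g)\ge\tfrac12\bar q\cdot A\bar q-2\sup|V_0|\ge L^2\bigl(\tfrac12\beta z^2\eps^{-2\alpha}-4|z|\eps^{-\alpha}\bigr).
\]

Let $\mathbb Q$ be the stationary path law of \eqref{eq:sde}. Since $\nabla U(\bar q)=0$, the two drifts differ by
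\[
\mathsf d=\nabla V_0(q)-\nabla V_0(\bar q)-\gamma(\vartheta^{-1}-1)p .
\]
We have $\|\nabla^2V_0\|_\op\le C\eps^{-\alpha}$, $\operatorname{tr}A^{-1}\le CL^2\log(e/\eps)$, and $\dim\mathcal X=L^2\eps^{-2}$. Therefore
\[
\E_{\mathbb P}|\mathsf d|^2\le CL^2\bigl(\eps^{-2\alpha}\vartheta\log(e/\eps)+\eps^{-2}\vartheta^{-1}\bigr)\le CL^2\eps^{-1-\alpha}\log(e/\eps).
\]
By Girsanov's theorem, $\Ent(\mathbb P\mid\mathbb Q)=\Ent(g)+\frac t{4\gamma}\E_{\mathbb P}|\mathsf d|^2$.

The functions $F=g^{1-1/\mathsf q}$ and $G=g^{1/\mathsf p}$ have norm one in the dual of $L^{\mathsf q}$ and in $L^{\mathsf p}$, respectively. Jensen's inequality gives
\begin{align*}
\log\|\cP_t\|_{L^{\mathsf p}\to L^{\mathsf q}}&\ge\log\E_{\mathbb Q}[F(q_0,p_0)G(q_t,p_t)]\\
&\ge\E_{\mathbb P}\log[F(q_0,p_0)G(q_t,p_t)]-\Ent(\mathbb P\mid\mathbb Q)=\Bigl(\frac1{\mathsf p}-\frac1{\mathsf q}\Bigr)\Ent(g)-\frac t{4\gamma}\E_{\mathbb P}|\mathsf d|^2 .
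\end{align*}
The last term is $o(\eps^{-2\alpha})$ because $\alpha>1$.
\end{proof}

\section{Time averaging and $L^2$ decay}

Throughout this section $0<\alpha<4/3$, and all scales are at most $S_1$. We write $\omega=A^{1/2}$.

\subsection{Reduction to an estimate on the force defect}
Let $\Pi_n$ be the projection onto polynomials of degree at most $n$ in the momentum. Put $\cK=(1+\nabla_w^*\nabla_w)^{-1/2}$. Both operators commute with $\PP_{u,s}$ and $\PP_{u,s}^*$, which preserve Hermite degree. The Hermite expansion also gives
\[
\|\cK^{-1}F\|^2=\|F\|^2+\|\nabla_wF\|^2,\qquad\|\cK DF\|\le\sqrt2\,\|D\cK F\| .
\]

\begin{lemma}\label{lem:smooth}
For $u\le r<s$, functions $F$, and vector fields $G$ at scale $s$,
\begin{gather}
\|D\PP_{u,s}F\|\le e\|D\PP_{u,r}F\|,\qquad\|D\PP_{u,s}F\|+\|D\PP_{u,s}^*F\|\le C(s-u)^{-1/2}\|F\|,\label{eq:smooth}\\
\|\nabla_y^*G\|^2\le\|\nabla_yG\|^2+\|\omega G\|^2+b(s)\|G\|^2,\qquad\|\nabla_w^*G\|\le\|\cK^{-1}G\| .\label{eq:div}
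\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:grad} and \eqref{eq:energy}, $\frac{\mathrm d}{\mathrm ds}\|D\PP_{u,s}F\|^2\le2b(s)\|D\PP_{u,s}F\|^2$. This gives the first bound. Averaging its square over $r$ and using \eqref{eq:entdec} gives the bound on $D\PP_{u,s}F$. The bound on $D\PP_{u,s}^*F$ follows from Gaussian integration by parts, Bessel's inequality, and $\|Q_rC_r^{-1/2}\|_\op^2\le1/r$. The first part of \eqref{eq:div} follows from the identity
\[
\|\nabla_y^*G\|^2=\int\bigl[\operatorname{tr}(\nabla_yG\,\nabla_yG)+G\cdot(A+H_s)G\bigr]\dd\mu_s ,
\]
and the second from its analogue in $w$.
\end{proof}

Fix a nonzero centered $f(0)\in C_b^\infty$ and let $f(t)=\cP_t^*f(0)$. Then \eqref{eq:coarse} holds with $M_s=\gamma\nabla_wf_s+R_s$. Fix $S\le S_1$ and $T>0$, and define
\[
\tn F^2=\int_0^T\|F(t)\|^2\dd t,\qquad N^2=\|f(0)\|^2+\int_0^S\tn{Df_s}^2\dd s .
\]
Constants in this section do not depend on $S$ or $T$, unless we say otherwise. The energy identity gives $2\gamma\tn{\nabla_pf}^2\le\|f(0)\|^2$. With \eqref{eq:smooth}, it follows that for $s\le S$,
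\begin{equation}\label{eq:apriori}
\tn{\nabla_wf_s}\le CN,\qquad\tn{Df_s}+\|Df_s(0)\|\le Cs^{-1/2}N .
\end{equation}

\begin{proposition}[Time-averaged bound on the force defect]\label{prop:R}
For $0<s\le S$, we have $\tn{\cK R_s}\le Cs^{-1/6}N$.
\end{proposition}

We postpone the proof to \S\ref{sec:defect}.

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
As in \cite{DMS}, we use a corrector built from the lowest momentum moments. Put
\[
\bar f_s=\Pi_0f_s,\qquad j_s=\Pi_0\nabla_wf_s,\qquad B_s=\Pi_0\nabla_w^2f_s .
\]
By \eqref{eq:coarse}, $\partial_t\bar f_s=\nabla_y^*j_s$ and $\partial_tj_s=-\nabla_y\bar f_s+\nabla_y^*B_s-\gamma j_s-\Pi_0R_s$. Hence
\begin{equation}\label{eq:DMS}
\frac{\mathrm d}{\mathrm dt}\ip{\nabla_y\bar f_s}{j_s}\le-\tfrac12\|\nabla_y\bar f_s\|^2+\|\nabla_y^*j_s\|^2+\tfrac32\bigl(\|\nabla_y^*B_s\|^2+\gamma^2\|j_s\|^2+\|\cK R_s\|^2\bigr).
\end{equation}

By \eqref{eq:grad}, $(\partial_s-\LL_s)j_s=-\frac12Aj_s$ and $(\partial_s-\LL_s)B_s=-\frac12(AB_s+B_sA)$. So for $G=j$ and $G=B$,
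\[
\frac{\mathrm d}{\mathrm ds}\|G_s\|^2\le-\|\nabla_yG_s\|^2-\|\omega G_s\|^2,\qquad\|G_0\|\le\|\nabla_pf\| .
\]
With \eqref{eq:div} and $\int_0^Sb\le1$, this gives $\int_0^S\|\nabla_y^*G_s\|^2\dd s\le2\|\nabla_pf\|^2$. Also $\int_0^S|\ip{\nabla_y\bar f_s}{j_s}|\dd s\le\frac12\|f(0)\|^2$ at every time, by \eqref{eq:entdec}. Integrate \eqref{eq:DMS} in $s$ and $t$, and use Proposition~\ref{prop:R}:
\[
J:=\int_0^S\tn{\nabla_y\bar f_s}^2\dd s\le C\|f(0)\|^2+CS^{2/3}N^2 .
\]

Apply \eqref{eq:entdec} to $f-\Pi_0f$ and use $\|f-\Pi_0f\|\le\|\nabla_pf\|$. This gives $N^2\le C\|f(0)\|^2+J$. We now fix $S=S(\beta,z,\gamma)$ so small that the term $CS^{2/3}N^2$ can be absorbed. Then $J\le C\|f(0)\|^2$.

By \eqref{eq:entdec} and \eqref{eq:static}, for each $s\le S$,
\[
\tn f^2\le\tn{\nabla_pf}^2+J+(\rho_{\rm P}^{-1}+S)\tn{\nabla_y\bar f_s}^2 .
\]
Averaging over $s$ gives $T\|f(T)\|^2\le\tn f^2\le C(1+\rho_{\rm P}^{-1})\|f(0)\|^2$. Thus the norm is halved by time $T_2=4C(1+\rho_{\rm P}^{-1})$. Density, iteration, and duality complete the proof.
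\end{proof}

\subsection{Dephasing by the momentum}
Fix scales $0<u<v$ and write $\ell=\ell_u$. The phase of the cosine at scale $u$, transported for time $\sigma$ by the free wave flow, is the field
\[
\phi_\sigma=\sqrt\beta\,Q_u\bigl(\cos(\sigma\omega)y_u+\omega^{-1}\sin(\sigma\omega)w_u\bigr).
\]
Products of fields are pointwise on $\Omega$. Let $\mathcal G$ be the sigma-field generated by $y_u$ and $Y_v$.

\begin{lemma}\label{lem:dephase}
Let $\alpha\ge1$, $0<\kappa<\frac14$, and $0<\tau\le\min\{\sqrt v,\ell^{1/3}\}$. For every $\mathcal G$-measurable family of fields $Z_\sigma$,
\[
\E\Bigl|\int_0^\tau e^{i\sigma\omega}Q_u\bigl(e^{\pm i\phi_\sigma}Z_\sigma\bigr)\dd\sigma\Bigr|^2\le C_\kappa\,\ell^{1-2\kappa}\int_0^\tau\E|Z_\sigma|^2\dd\sigma .
\]
\end{lemma}

Applied componentwise, the lemma also holds for tensor-valued fields.

\begin{proof}
Condition on $\mathcal G$. Then $w_u$ is Gaussian with covariance $\mathrm{Id}-Q_{v-u}^2$. So the random part of $\phi_\sigma$ is $\sqrt\beta\sin(\sigma\omega)\zeta$, where $\zeta$ is centered Gaussian with covariance $\int_u^ve^{-rA}\dd r$.

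Expand the square. For $\sigma'<\sigma$ and $t=\sigma-\sigma'$, let
\[
\Phi(\sigma,\sigma')=\E\Bigl[\overline{e^{\pm i\phi_{\sigma'}}Z_{\sigma'}}\cdot e^{it\omega}Q_u^2\bigl(e^{\pm i\phi_\sigma}Z_\sigma\bigr)\Bigm|\mathcal G\Bigr].
\]
Put $\theta(t)=\min\{1,\ell^{1-\kappa}/t\}$ and $n_0=\lceil8/\kappa\rceil$. We claim that
\begin{equation}\label{eq:Phi}
|\Phi(\sigma,\sigma')|\le C\log^{n_0}(e/\ell)\sqrt{\theta(t)\,\theta(t\wedge\sigma')}\;|Z_\sigma|\,|Z_{\sigma'}| .
\end{equation}
This is trivial if $t\le\ell^{1-\kappa}$. Otherwise set $\lambda=t\ell^\kappa$, so that $\ell<\lambda\le\sqrt v$.

Split $\zeta$ into independent parts with covariances $\int_u^{\lambda^2}e^{-rA}\dd r$ and $\int_{\lambda^2}^ve^{-rA}\dd r$, and condition on the second part too. All conditioned phases have modulus one and can be absorbed into $Z_\sigma$ and $Z_{\sigma'}$. Define
\[
c_\lambda(t,x)=\int_u^{\lambda^2}[\cos(t\omega)e^{-rA}](x)\dd r .
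\]
Let $\mathsf U$ be the kernel of $e^{it\omega}Q_u^2$. After averaging over the first part, we must bound the operator norm of convolution with
\[
e^{-\frac\beta2(\mathsf V(\sigma)+\mathsf V(\sigma'))}\,\mathsf U(x)\,e^{\beta\Gamma(x)},
\]
where
\[
\mathsf V(\sigma)=\tfrac12\bigl(c_\lambda(0,0)-c_\lambda(2\sigma,0)\bigr),\qquad\Gamma(x)=\tfrac12\bigl(c_\lambda(t,x)-c_\lambda(\sigma+\sigma',x)\bigr).
\]

For $t\le t'\le2\tau$, integrating the dispersive bound \eqref{eq:disp} over $r$ gives
\begin{equation}\label{eq:csmall}
\sup_x|c_\lambda(t',x)|\le C\bigl((\lambda/t')^{1/8}+\tau\log(e/\ell)\bigr)\le C\ell^{\kappa/8}.
\end{equation}
By \eqref{eq:heat}, $c_\lambda(0,0)=\frac1{2\pi}\log(\lambda/\ell)+O(1)$. Hence $e^{-\beta\mathsf V(\sigma)/2}\le C(\ell/\lambda)^{\alpha/2}\le C\theta(t)^{1/2}$. The variance $\mathsf V(\sigma')$ is nonnegative and increases with $\lambda$. The same argument with $t\wedge\sigma'$ in place of $t$ therefore gives $e^{-\beta\mathsf V(\sigma')/2}\le C\theta(t\wedge\sigma')^{1/2}$.

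The Fourier coefficients of $\Gamma$ have absolute sum at most $c_\lambda(0,0)\le C\log(e/\ell)$. Multiplying a convolution kernel by a character does not change its operator norm. So convolution with $\mathsf U\Gamma^j$ has norm at most $(C\log(e/\ell))^j$. We use this for the Taylor polynomial of $e^{\beta\Gamma}$ of degree $n_0-1$. By \eqref{eq:csmall} and \eqref{eq:kernels}, the remainder contributes at most
\[
C\,|\mathsf U|_1\,|\Gamma|_\infty^{n_0}\le C\ell^{-1+n_0\kappa/8}\le C .
\]
This proves \eqref{eq:Phi}.

If $t>\sigma'$, then $t\ge\sigma/2$. Thus in all cases
\[
\sqrt{\theta(t)\,\theta(t\wedge\sigma')}\le\theta(\sigma-\sigma')+\sqrt{2\theta(\sigma)\theta(\sigma')}.
\]
On $L^2(0,\tau)$, each of these two kernels has norm at most $C\int_0^1\theta\le C\ell^{1-\kappa}\log(e/\ell)$. The logarithms are bounded by $C_\kappa\ell^{-\kappa}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:R}}\label{sec:defect}
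By \eqref{eq:R}, \eqref{eq:V1}, and \eqref{eq:apriori},
\[
\tn{R_s}\le CN\int_0^s\ell_u^{-\alpha}u^{-1/2}\dd u .
\]
This proves the proposition for $\alpha<1$, so we assume $\alpha\ge1$. It also shows that
\[
\Upsilon=\sup_{0<s\le S}s^{1/6}\tn{\cK R_s}/N
\]
is finite for fixed $\eps$. We will prove that $\Upsilon\le C(1+\Upsilon)^{1/2}$.

The part of $H_u$ that comes from $V_u^{(1)}$ is
\[
H_u^{(1)}k=-2\beta z_u\,Q_u\bigl(\cos(\phi_0)\,Q_uk\bigr).
\]
By \eqref{eq:V2}, the operator $H_u-H_u^{(1)}$ contributes at most $CN\int_0^su^{-5/6}\dd u$ to \eqref{eq:R}. The scales $u\in[s/4,s]$ contribute at most $CNs^{(1-\alpha)/2}$. Therefore
\begin{equation}\label{eq:reduce}
\tn{\cK R_s}\le CNs^{-1/6}+\int_0^{s/4}\tn{\cK X_u}\dd u,\qquad X_u=Q_{s-u}\PP_{u,s}[H_u^{(1)}\nabla_yf_u].
\end{equation}
From now on fix $u\le s/4$, and set
\[
v=s/2,\qquad\ell=\ell_u,\qquad\mathfrak l=\log(e/u),\qquad\kappa=\tfrac12\bigl(\tfrac43-\alpha\bigr).
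\]

\medskip\noindent\emph{Step 1: regularity of the current.}
By \eqref{eq:coarse},
\[
M_u=Q_{u/2}\PP_{u/2,u}M_{u/2}+\int_{u/2}^uQ_{u-r}\PP_{r,u}[H_r\nabla_yf_r]\dd r .
\]
We have $\tn{\cK M_{u/2}}\le C(1+\Upsilon)u^{-1/6}N$ and $\tn{H_r\nabla_yf_r}\le Cr^{-7/6}N$. Using \eqref{eq:smooth} and $\|\omega Q_r\|_\op\le r^{-1/2}$, we obtain
\begin{equation}\label{eq:M}
\tn{\cK DM_u}+\tn{\cK\omega M_u}\le C(1+\Upsilon)u^{-2/3}N .
\end{equation}

\medskip\noindent\emph{Step 2: a test field.}
Fix $n\ge0$. We estimate $\tn{\Pi_nX_u}$ by duality. Let $\Theta(t)$ be a real vector field at scale $s$ with $\tn\Theta\le1$. We take it to be a polynomial of degree at most $n$ in $w$, with coefficients that are smooth and compactly supported in $(t,y)\in(0,T)\times\mathcal X$. Such fields are dense in the range of $\Pi_n$.

Put $F(t)=Q_s\PP_{v,s}^*\Theta(t)$. Since $\Pi_nF=F$ and $b(v)\le C/s$, Lemma~\ref{lem:smooth} gives
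\begin{equation}\label{eq:F}
\tn{\nabla_w^jF}\le(n+1)^{j/2}\quad(j=0,1,2),\qquad\tn{\cA_vF}\le C(n+1)^{1/2}s^{-1/2}.
\end{equation}

Choose the averaging time $\tau$ by
\begin{equation}\label{eq:tau}
\tau^{-1}=(n+1)\bigl(v^{-1/2}+(1+\Upsilon)u^{-1/6}\bigr).
\end{equation}
It satisfies the hypothesis of Lemma~\ref{lem:dephase}. Define
\[
\cT_{\cos}[Z]=-2\beta z_u\,\E\Bigl[\int_0^\tau e^{i\sigma\omega}Q_u\bigl(\cos(\phi_\sigma)Z_\sigma\bigr)\dd\sigma\Bigm|Y_u\Bigr],
\]
and define $\cT_{\sin}$ in the same way. For $\mathcal G$-measurable $Z$, Lemma~\ref{lem:dephase} and Jensen's inequality give
\begin{equation}\label{eq:T}
\|\cT_{\cos}[Z]\|^2+\|\cT_{\sin}[Z]\|^2\le C\mathsf a^2\int_0^\tau\E|Z_\sigma|^2\dd\sigma,\qquad\mathsf a=u^{-5/12+\kappa/2}.
\end{equation}
Here we used $z_u^2\ell^{1-2\kappa}\le Cu^{1/2-\alpha-\kappa}=C\mathsf a^2$. With $\chi(\sigma)=1-\sigma/\tau$, our test field at scale $u$ is
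\[
\Xi(t)=\cT_{\cos}\bigl[\chi(\sigma)F(t+\sigma,Y_v)\bigr].
\]

Let $k_{\sigma,x}=\omega^{-1}\sin(\sigma\omega)Q_u\delta_x$. Then $\nabla_w\phi_\sigma(x)=\sqrt\beta\,k_{\sigma,x}$, and $|k_{\sigma,x}|^2\le C\mathfrak l$ by \eqref{eq:kernels}. Also $\nabla_w\PP_{u,v}^*=Q_{v-u}\PP_{u,v}^*\nabla_w$. So each momentum derivative of $\Xi$ either inserts a factor $k_{\sigma,x}$ or falls on $F$. In both cases the coefficient stays $\mathcal G$-measurable. From \eqref{eq:F} and \eqref{eq:T},
\begin{equation}\label{eq:Xi}
\Xi(T)=0,\qquad\|\Xi(0)\|\le C\mathsf a,\qquad\tn{\nabla_w^j\Xi}\le C\mathsf a\sqrt\tau\,\bigl((n+1)\mathfrak l\bigr)^{j/2}\quad(j=0,1,2).
\end{equation}

\medskip\noindent\emph{Step 3: the equation for the test field.}
Write $\cA_u=\cA^0-Q_u\nabla V_u(Q_uy)\cdot\nabla_w$, where $\cA^0=w\cdot\nabla_y-Ay\cdot\nabla_w$. We have $\cA^0\phi_\sigma=\partial_\sigma\phi_\sigma$, and hence
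\[
\cA_u\cos\phi_\sigma=\partial_\sigma\cos\phi_\sigma+\psi_\sigma\sin\phi_\sigma,\qquad\psi_\sigma(x)=\sqrt\beta\,k_{\sigma,x}\cdot Q_u\nabla V_u(Q_uy_u).
\]
The operator $\cA^0$ commutes with $\PP_{u,v}^*$, because the free flow commutes with the attenuation and preserves the law of the noise. Therefore $\cA_u\PP_{u,v}^*F=\E[\tilde F\mid Y_u]$, where
\[
\tilde F=\cA_vF(Y_v)-Q_v\bigl(\nabla V_u(Q_uy_u)-\nabla V_v(Q_vy_v)\bigr)\cdot\nabla_wF(Y_v).
\]
Both $\psi_\sigma$ and $\tilde F$ are $\mathcal G$-measurable. An integration by parts in $\sigma$ now gives
\begin{equation}\label{eq:homological}
(\partial_t+\cA_u+i\omega)\Xi=-H_u^{(1)}Q_{s-u}\PP_{u,s}^*\Theta+E,
\end{equation}
with
\[
E(t)=\tau^{-1}\cT_{\cos}[F(t+\sigma)]+\cT_{\cos}[\chi\tilde F(t+\sigma)]+\cT_{\sin}[\chi\psi_\sigma F(t+\sigma)].
\]

We bound the coefficients in $E$. By \eqref{eq:V1}, $\int_u^v\sup_q\|Q_r\nabla^2V_r\|_\op^2\dd r\le Cu^{-1/3}$. So \eqref{eq:var} and \eqref{eq:F} give
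\[
\tn{\tilde F}\le C(n+1)^{1/2}\bigl(s^{-1/2}+u^{-1/6}\bigr).
\]
Splitting into conditional mean and variance, and using \eqref{eq:var}, \eqref{eq:V1}, and \eqref{eq:kernels}, we also find
\begin{align*}
\E[\psi_\sigma(x)^2\mid Y_v]&\le C|k_{\sigma,x}|_1^2\,\sup_q|Q_u\nabla V_v|_\infty^2+C|k_{\sigma,x}|^2u^{-1/3}\\
&\le C\mathfrak l\bigl[(\tau+\ell)^2(\ell_v^{-2\alpha}+\ell^{-4/3})+u^{-1/3}\bigr]\le C\mathfrak l\,u^{-1/3}.
\end{align*}
The last step uses $\tau+\ell\le2\min\{\ell_v,\ell^{1/3}\}$. By \eqref{eq:T} and \eqref{eq:tau},
\begin{equation}\label{eq:E}
\tn E\le C\mathsf a\,\mathfrak l\,\tau^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: pairing with the solution.}
Let $h=\nabla_yf_u+i\omega\nabla_wf_u$, so that $|h|=|Df_u|$. By \eqref{eq:coarse} and \eqref{eq:comm},
\begin{equation}\label{eq:h}
(\partial_t+\cA_u+i\omega)h=H_u\nabla_wf_u-\nabla_w^*\bigl((\nabla_y+i\omega\nabla_w)M_u\bigr)-i\omega M_u .
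\end{equation}
Here $\nabla_w^*$ contracts the vector index of $M_u$. The operator $\cA_u+i\omega$ is skew-adjoint for the Hermitian inner product. Integrate $\frac{\mathrm d}{\mathrm dt}\ip h\Xi$ over $[0,T]$ and take real parts. By \eqref{eq:homological} and \eqref{eq:h},
\begin{align*}
\Bigl|\int_0^T\ip{X_u}\Theta\dd t\Bigr|\le{}&\|h(0)\|\,\|\Xi(0)\|+\tn h\tn E+b(u)\tn{\nabla_wf_u}\tn\Xi\\
&+\tn{\cK DM_u}\tn{\cK^{-1}\nabla_w\Xi}+\tn{\cK\omega M_u}\tn{\cK^{-1}\Xi}.
\end{align*}
By \eqref{eq:apriori}, \eqref{eq:Xi}, and \eqref{eq:E}, the first two terms are at most $CNu^{-1/2}\mathsf a\,\mathfrak l\,\tau^{-1/2}$. By $b(u)\le Cu^{-2/3}$, \eqref{eq:M}, and \eqref{eq:Xi}, the other three are at most
\[
CN(1+\Upsilon)u^{-2/3}\,\mathsf a\sqrt\tau\,(n+1)\mathfrak l\le CNu^{-1/2}\mathsf a\,\mathfrak l\,\tau^{-1/2},
\]
where the inequality follows from \eqref{eq:tau}. Inserting the values of $\mathsf a$ and $\tau$, we conclude that
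\begin{equation}\label{eq:Pin}
\tn{\Pi_nX_u}\le C\sqrt{n+1}\,\mathcal B,\qquad\mathcal B=N\,\mathfrak l\,u^{-11/12+\kappa/2}\bigl(s^{-1/4}+(1+\Upsilon)^{1/2}u^{-1/12}\bigr).
\end{equation}

\medskip\noindent\emph{Step 5: closing the estimate.}
We also have the trivial bound $\tn{X_u}\le Cu^{-7/6}N\le Cu^{-1}\mathcal B$. Decomposing the Hermite degree dyadically gives
\[
\tn{\cK X_u}^2\le\sum_{j\ge0}2^{-j}\tn{\Pi_{2^j-1}X_u}^2\le C\mathcal B^2\sum_{j\ge0}\min\{1,2^{-j}u^{-2}\}\le C\mathfrak l\,\mathcal B^2 .
\]
Since $\kappa>0$, we have $\mathfrak l^{3/2}u^{\kappa/2}\le Cu^{\kappa/4}$. Hence
\[
\int_0^{s/4}\tn{\cK X_u}\dd u\le CN\int_0^s\bigl(s^{-1/4}u^{-11/12}+(1+\Upsilon)^{1/2}u^{-1+\kappa/4}\bigr)\dd u\le CN\bigl(s^{-1/6}+(1+\Upsilon)^{1/2}\bigr).
\]
By \eqref{eq:reduce}, $\Upsilon\le C(1+\Upsilon)^{1/2}$. As $\Upsilon$ is finite, $\Upsilon\le C$.\qed

\appendix
\section{Lattice wave kernels}

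Sharp dispersive exponents on a fixed lattice are given in \cite{BG,CI}. We need only a small exponent, but it must be uniform in the spacing and in the frequency scale.

\begin{lemma}
For $0<r\le1$ and $\ell_r\le t\le2$,
\begin{equation}\label{eq:disp}
\bigl|[\cos(t\omega)e^{-rA}](x)\bigr|\le C\ell_r^{-2}\bigl((\ell_r/t)^{1/8}+t\bigr).
\end{equation}
For $0<u\le1$ and $0\le\sigma\le1$, the kernels $k$ of $\omega^{-1}\sin(\sigma\omega)Q_u$ and $\mathsf U$ of $e^{i\sigma\omega}Q_u^2$ satisfy
\begin{equation}\label{eq:kernels}
|k|^2\le C\log(e/\ell_u),\qquad|k|_1^2\le C(\sigma+\ell_u)^2\log(e/\ell_u),\qquad|\mathsf U|_1\le C\ell_u^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Each kernel on $\Omega$ is the periodization of a kernel on $\eps\mathbb Z^2$. The symbol of $\omega$ is
\[
\omega(\xi)^2=1+4\eps^{-2}\sum_{j=1}^2\sin^2(\eps\xi_j/2),\qquad|\xi_j|\le\pi/\eps .
\]
Its derivatives of orders one to four are uniformly bounded, and $|\nabla_\xi^2\omega|\le C/\omega$.

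\smallskip\noindent\emph{Proof of \eqref{eq:kernels}.}
The first bound follows from $|k|^2\le[A^{-1}e^{-uA}](0)$ and \eqref{eq:heat}. Periodization does not increase $L^1$ norms. On $\eps\mathbb Z^2$, the Cauchy--Schwarz inequality and Plancherel's identity give, for $\lambda\ge\eps$,
\[
|k|_1\le C\lambda\bigl(\|\hat k\|_{L^2}+\lambda^{-2}\|\Delta_\xi\hat k\|_{L^2}\bigr).
\]
For $j\le2$, differentiation gives
\[
|\nabla^j\hat k|\le C(\sigma+\ell_u)^j\omega^{-1}e^{-u\omega^2/4},\qquad|\nabla^j\hat{\mathsf U}|\le Ce^{-u\omega^2/2}.
\]
Take $\lambda=\sigma+\ell_u$ for $k$, and $\lambda=1$ for $\mathsf U$.

\smallskip\noindent\emph{Proof of \eqref{eq:disp}.}
Write $\ell=\ell_r$. Four integrations by parts bound the kernel on $\eps\mathbb Z^2$ by $Ct\ell^{-2}|x|^{-4}$. Since $L\ge1$, the periodic images other than the nearest one contribute at most $Ct\ell^{-2}$.

For the remaining term, put $\eta=\ell\xi$, $h=\eps/\ell\le1$, $\varpi=\ell\omega$, and $\Lambda=t/\ell\ge1$. It suffices to show that, for every $x$,
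\[
\Bigl|\int_{|\eta_j|\le\pi/h}e^{i\eta\cdot x\pm i\Lambda\varpi}e^{-r\omega^2}\dd\eta\Bigr|\le C\delta,\qquad\delta=\tfrac14\Lambda^{-1/8}.
\]
The amplitude $e^{-r\omega^2}$ is at most $Ce^{-c|\eta|^2}$ on this domain, and it is monotone in $|\eta_1|$. The regions $|\eta_2|\le\delta$ and $|\eta|\ge1/\delta$ contribute $O(\delta)$.

Fix $\eta_2$ with $|\eta_2|>\delta$. Put $a^2=\ell^2+4h^{-2}\sin^2(h\eta_2/2)$, so that $a\ge c\delta$. With $\vartheta=h\eta_1$, a direct computation gives
\[
\partial_{\eta_1}^2\varpi=\frac{a^2}{\varpi^3}\,\mathsf n,\qquad\mathsf n=\cos\vartheta-\frac{(1-\cos\vartheta)^2}{(ha)^2}.
\]
The function $\mathsf n$ is even in $\eta_1$ and decreasing for $\eta_1>0$. Where $\eta_1>0$ and $|\mathsf n|\le\delta$, we have $\cos\vartheta\ge-\frac14$, and hence $\vartheta\sin\vartheta\ge1-\cos\vartheta$. On this set,
\[
-\eta_1\partial_{\eta_1}\mathsf n=\vartheta\sin\vartheta\Bigl(1+\frac{2(1-\cos\vartheta)}{(ha)^2}\Bigr)\ge1-\mathsf n\ge\tfrac34 .
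\]
The set is thus an interval on which $\int\mathrm d\eta_1/\eta_1\le3\delta$. Together with its reflection, it contributes $O(\delta e^{-c\eta_2^2})$.

What remains is a union of at most three intervals, on which $|\partial_{\eta_1}^2(\Lambda\varpi)|\ge c\Lambda\delta^6$. Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St} bounds their contribution by $C(\Lambda\delta^6)^{-1/2}e^{-c\eta_2^2}\le C\delta e^{-c\eta_2^2}$. Integration in $\eta_2$ finishes the proof.
\end{proof}

\begin{thebibliography}{DMS15}

\bibitem[BDL26]{BDL} N. Barashkov, G. Di Ges\`u, and P. Laarne, \emph{$L^2$ convergence rates for singular stochastic wave dynamics}, arXiv:2610.17815.

\bibitem[BB21]{BB} R. Bauerschmidt and T. Bodineau, \emph{Log-Sobolev inequality for the continuum sine-Gordon model}, Comm. Pure Appl. Math. \textbf{74} (2021), 2064--2113.

\bibitem[BG13]{BG} V. Borovyk and M. Goldberg, \emph{The Klein--Gordon equation on $\mathbb Z^2$ and the quantum harmonic lattice}, arXiv:1304.6353.

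\bibitem[BK87]{BK} D. C. Brydges and T. Kennedy, \emph{Mayer expansions and the Hamilton--Jacobi equation}, J. Stat. Phys. \textbf{48} (1987), 19--49.

\bibitem[CI20]{CI} J.-C. Cuenin and I. A. Ikromov, \emph{Sharp time decay estimates for the discrete Klein--Gordon equation}, arXiv:2011.12076.

\bibitem[DMS15]{DMS} J. Dolbeault, C. Mouhot, and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3807--3828.

\bibitem[GM24]{GM} M. Gubinelli and S.-J. Meyer, \emph{The FBSDE approach to sine-Gordon up to $6\pi$}, arXiv:2401.13648.

\bibitem[Ka66]{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem[LL26a]{LL} B. Li and J. Lu, \emph{Entropic hypocoercivity via the Polchinski flow: an application to the lattice sine--Gordon model}, arXiv:2610.35759.

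\bibitem[LL26b]{LL2} B. Li and J. Lu, \emph{Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics}, arXiv:2605.25083.

\bibitem[Ra26]{Ra} A. F. Radu, \emph{Log-Sobolev inequality for the sine-Gordon model in the subcritical regime}, arXiv:2611.01403.

\bibitem[St93]{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Zi25]{Zi} Y. Zine, \emph{Hyperbolic sine-Gordon model beyond the first threshold}, arXiv:2504.07944.

\end{thebibliography}

\end{document}
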